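\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\newtheorem{coralpha}[thmalpha]{Corollary}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Tr}{Tr}

\title{Mass distributions and\\ a stable existence criterion for commuting squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the quadruples of graphs that become the inclusion graphs of a commuting square of multi-matrix algebras, with a prescribed trace, after all edge multiplicities are multiplied by a suitable common integer. There are exactly two obstructions: a linear program, and the rationality of certain winding numbers. It follows that a multiple of any finite connected bipartite graph occurs in a finite-dimensional commuting square with irreducible subfactor, and that the indices of such subfactors generate every totally real number field. We also obtain a unitary categorification criterion for based rings that implies the Minkowski criterion.
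\end{abstract}

\section{Introduction}
Which graphs are the inclusion graphs of a commuting square of multi-matrix algebras? This question is basic to subfactor theory, because iterating the basic construction of a nondegenerate commuting square produces a hyperfinite subfactor \cite{GHJ,JS}. It also arises for fusion rings, since the endomorphism algebras in a unitary categorification form commuting squares whose graphs are given by the fusion rules.

By work of Ocneanu, a commuting square amounts to a \textit{connection}: a tensor with four indices that satisfies two unitarity conditions, one for each of two ways of reading it as a matrix. Each condition is easy to satisfy alone, and the difficulty is to satisfy both. Solutions have been found for special graphs, notably by Ocneanu for $E_{10}$ and by Haagerup and Schou for families of stars \cite{Sch}. See \cite{BC} for recent constructions and \cite{Po} for the relation to the values of the Jones index.

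On the side of obstructions, Liu, Palcoux and Wu \cite{LPW} and Huang, Liu, Palcoux and Wu \cite{HLPW} found positivity criteria for fusion rings. Lim \cite{Lim} derived from a noncommutative Minkowski inequality a criterion that applies to arbitrary quadruples of graphs and to based rings. These conditions are necessary but not sufficient.

Lim's inequalities for graphs do not change when all four inclusion matrices are multiplied by the same integer. In this paper we find all obstructions with this property, by proving a general existence theorem. Consider nonnegative integer matrices $T=(G,H,K,L)$, without zero rows or columns and with $GH=KL$, as candidates for the inclusion matrices of
\[
\begin{tikzcd}
A_{01}\arrow[r,hook,"L"]&A_{11}\\
A_{00}\arrow[r,hook,"G"']\arrow[u,hook,"K"]&A_{10}.\arrow[u,hook,"H"']
\end{tikzcd}
\]
The letters $i,j,k,l$ index the summands of $A_{00},A_{10},A_{01},A_{11}$, respectively. Given a strictly positive vector $v=(v_l)$, put $v_j=(Hv)_j$, $v_k=(Lv)_k$ and $v_i=(GHv)_i$. We call $(T,v)$ \textit{realizable} if some commuting square has inclusion matrices $T$ and trace vector proportional to $v$. We write $nT=(nG,nH,nK,nL)$.

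A \textit{mass distribution} for $(T,v)$ is a family of numbers $m=m(i,j,k,l)\ge0$ such that
\begin{equation}\label{LP}
\begin{aligned}
\sum_k m&=G_{ij}H_{jl}\,v_iv_l,&\qquad \sum_j m&=K_{ik}L_{kl}\,v_iv_l,\\
\sum_l m&=G_{ij}K_{ik}\,v_jv_k,&\qquad \sum_i m&\le H_{jl}L_{kl}\,v_jv_k.
\end{aligned}
\end{equation}
It determines matrices $P^{il}=(m/v_iv_l)_{j,k}$ and $P^{jk}=(m/v_jv_k)_{i,l}$. To $P^{jk}$ we append one more row, chosen so that the $l$-th column has sum $H_{jl}L_{kl}$.

Let $P$ be any nonnegative matrix. An integer-valued function $\xi$ on the support of $P$ is \textit{closed} if
\[
\xi(r,s)+\xi(r',s')=\xi(r,s')+\xi(r',s)
\]
whenever all four positions lie in the support. The \textit{winding numbers} of $P$ are the sums $\sum_{r,s}\xi(r,s)P(r,s)$ with $\xi$ closed.

\begin{thmalpha}\label{A}
The following are equivalent:
\begin{enumerate}
\item $(nT,v)$ is realizable for some $n\ge1$;
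\item $(T,v)$ has a mass distribution for which all winding numbers of all $P^{il}$ and $P^{jk}$ are rational.
\end{enumerate}
In particular, they hold if \eqref{LP} has a nonnegative solution and $v$ is rational, or if \eqref{LP} has a nonnegative solution that is strictly positive wherever $G_{ij}H_{jl}K_{ik}L_{kl}\ne0$. If $(T,v)$ itself is realizable, then it has a mass distribution with integer winding numbers.
\end{thmalpha}

No nondegeneracy or Markov condition is assumed. The system \eqref{LP} implies all of Lim's inequalities for graphs (Proposition \ref{minkowski}), and the condition on winding numbers is a further restriction (Example \ref{hexagon}). The main content of the theorem is sufficiency, which gives commuting squares on graphs of arbitrary shape:

\begin{coralpha}\label{B}
Let $\Gamma$ be the matrix of a finite connected bipartite graph with at least one edge. For some $n\ge1$ there is a nondegenerate commuting square of multi-matrix algebras with $K=H=n\Gamma$ whose iterated basic construction is an irreducible hyperfinite subfactor of index $n^2\|\Gamma\|^2$. Every totally real number field is generated by the index of such a subfactor.
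\end{coralpha}

No other fields can occur, since $\|\Gamma\|^2$ is an eigenvalue of a symmetric integer matrix. By contrast, the index of a finite depth subfactor generates an abelian field \cite{ENO}.

Now let $\mathcal R$ be a unital based ring with structure constants $N_{ab}^c$ and a positive dimension function $d$. A \textit{tetrahedron} is a family $x=(x_{pq})_{0\le p<q\le3}$ of basis elements. Its face $pqr$, for $p<q<r$, has multiplicity $N_{x_{pq}x_{qr}}^{x_{pr}}$. For an edge $\epsilon$, let $M_\epsilon(x)$ be the product of the dimensions on the four edges adjacent to $\epsilon$, and let $N_\epsilon(x)$ be the product of the multiplicities of the two faces not containing $\epsilon$. Neither depends on $x_\epsilon$.

\begin{coralpha}\label{C}
If $\mathcal R$ has a unitary categorification with quantum dimensions $d$, then there is a function $\mu\ge0$ on tetrahedra such that for each of the six edges $\epsilon$:
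\begin{enumerate}
\item $\sum_{x_\epsilon}\mu(x)=M_\epsilon(x)N_\epsilon(x)$;
\item when the four labels adjacent to $\epsilon$ are fixed, the matrix $\mu/M_\epsilon$ indexed by the other two labels has integer winding numbers.
\end{enumerate}
Conversely, if $\mathcal R$ is a fusion ring and such a function exists, even with rational winding numbers, then for some $n$ all three unitarity relations of the $6j$-symbols have a common solution with multiplicities $nN_{ab}^c$.
\end{coralpha}

These results have two limitations. The integer $n$ that we construct is very large, and we do not decide realizability for $n=1$. Also, the converse in Corollary \ref{C} does not include the pentagon equation, so it does not produce categories.

Several ingredients are borrowed. Computing the moduli of a connection from row and column sums is standard practice; see \cite{Sch}. Block norms of a single unitary matrix were studied in \cite{NOS}, and our winding numbers are a form of Kitaev's flow of a unitary \cite[Appendix C]{Ki}. The existence proof uses the Clifford matrices of the theory of orthogonal designs \cite{GS}, the familiar device of separating subgraphs in a mod $2$ homology cover, and Wilson's method of reducing the index of a design to one \cite{Wi}.

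In Section \ref{Sec_main} we prove an existence theorem for tensors subject to several unitarity conditions. In Section \ref{Sec_app} we deduce the three results above.

\section{Simultaneous unitarity conditions}\label{Sec_main}

Throughout, $\|\cdot\|_2$ is the unnormalized Hilbert--Schmidt norm and $[N]=\{1,\dots,N\}$.

\subsection{Patterns and mass distributions}

A \textit{cut} is a splitting of the four \textit{positions} $\{1,2,3,4\}$ into two pairs, one called the row pair and the other the column pair. A cut lets us regard a quadruple as an entry $(r,s)$ of a matrix, where $r$ and $s$ are pairs.

\begin{defn}
A \textit{pattern} consists of:
\begin{enumerate}
\item disjoint finite sets $E_1,\dots,E_4$ of \textit{edges}, with a positive integer $h(e)$ for each edge $e$;
\item a nonempty set $C\subset E_1\times E_2\times E_3\times E_4$ of \textit{cells};
\item one, two or three cuts, with distinct underlying splittings;
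\item for each cut, a finite family of \textit{blocks} $b=(R_b,S_b,M_b)$. Here the $R_b$ are disjoint sets of pairs of edges in the row positions, the $S_b$ are disjoint sets of pairs of edges in the column positions, $C=\bigsqcup_b R_b\times S_b$, and $M_b>0$.
\end{enumerate}
For a pair $r=(e,e')$ we put $h(r)=h(e)h(e')$.
\end{defn}

\begin{defn}
An \textit{$n$-solution} of a pattern is a family of tensors
\[
U_c\in\mathbb C^{nh(e_1)}\otimes\mathbb C^{nh(e_2)}\otimes\mathbb C^{nh(e_3)}\otimes\mathbb C^{nh(e_4)},\qquad c=(e_1,e_2,e_3,e_4)\in C,
\]
such that for every block $b$ of every cut, the matrix $U_b=(U_{(r,s)})_{r\in R_b,s\in S_b}$ satisfies $U_bU_b^*=M_b1$. Its \textit{mass} is the function $c\mapsto n^{-2}\|U_c\|_2^2$.
\end{defn}

\begin{defn}
A \textit{mass distribution} for a pattern is a function $m:C\to[0,\infty)$ such that in every block
\begin{equation}\label{marginals}
\sum_{s\in S_b}m(r,s)=M_bh(r)\quad(r\in R_b),\qquad \sum_{r\in R_b}m(r,s)\le M_bh(s)\quad(s\in S_b).
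\end{equation}
We define a matrix $P_b$ on $(R_b\sqcup\{*\})\times S_b$ by
\[
P_b(r,s)=m(r,s)/M_b,\qquad P_b(*,s)=h(s)-\sum_{r\in R_b}P_b(r,s).
\]
The \textit{winding numbers} of $m$ are those of the matrices $P_b$.
\end{defn}

\begin{thm}\label{main}
A function $m:C\to[0,\infty)$ is the mass of an $n$-solution for some $n$ if and only if it is a mass distribution with rational winding numbers. The solution can then be chosen real.
\end{thm}

We prove necessity first. Sufficiency occupies the next three subsections.

\begin{prop}\label{necessity}
The mass of an $n$-solution is a mass distribution whose winding numbers lie in $n^{-2}\mathbb Z$.
\end{prop}
\begin{proof}
The rows of $M_b^{-1/2}U_b$ are orthonormal. Complete them to a unitary matrix $W$, and regard the added rows as one block row indexed by $*$. Then $\|W_{rs}\|_2^2=n^2P_b(r,s)$ for all $r$, including $*$, and \eqref{marginals} follows.

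Let $\xi$ be closed. For $|z|=1$ define $W(z)$ by multiplying each nonzero $W_{rs}$ by $z^{\xi(r,s)}$. For fixed $r,r'$, the difference $\xi(r,s)-\xi(r',s)$ is the same for all $s$ at which it is defined. Hence the $(r,r')$ block of $W(z)W(z)^*$ is a power of $z$ times that of $WW^*$, with exponent zero when $r=r'$. So $W(z)$ is unitary. The degree of the map $z\mapsto\det W(z)$ is the integer
\[
\frac1{2\pi\sqrt{-1}}\oint\Tr\bigl(W(z)^*\,dW(z)\bigr)=\sum_{r,s}\xi(r,s)\|W_{rs}\|_2^2=n^2\sum_{r,s}\xi(r,s)P_b(r,s).\qedhere
\]
\end{proof}

\subsection{Solving each condition separately}

From now until the end of the proof of Theorem \ref{main}, fix a mass distribution $m$ with rational winding numbers. We first solve the equation of each block by itself, in such a way that different cuts use the same supply of entries up to sign.

\begin{lem}\label{local}
There are a finite set of colors $a$, numbers $\nu_a>0$, functions $m^a:C\to\mathbb Z_{\ge0}$ with $m=\sum_a\nu_am^a$, and an integer $q\ge1$ with the following property. For every block $b$ there is a real matrix $O_b$, whose rows have types in $R_b$ and whose columns have types in $S_b$, such that:
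\begin{enumerate}
\item $O_bO_b^*=M_b1$;
\item there are $qh(r)$ rows of type $r$ and at most $qh(s)$ columns of type $s$, and no column is zero;
\item each nonzero entry has a color $a$ and equals $\pm\sqrt{\nu_a}$, and exactly $qm^a(r,s)$ entries of type $(r,s)$ have color $a$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin by decomposing $(m,M)$ into integer points. For a real vector $(m',M')$ indexed by the cells and the blocks, let $Q_b'$ be the matrix with entries $m'(r,s)$ and an extra row $Q_b'(*,s)=M_b'h(s)-\sum_rm'(r,s)$. Consider the vectors such that, for every $b$:
\begin{itemize}
\item row $r\in R_b$ of $Q_b'$ has sum $M_b'h(r)$;
\item $Q_b'$ vanishes outside the support of $P_b$;
\item $\sum\xi Q_b'=M_b'\sum\xi P_b$ for every closed $\xi$ on this support.
\end{itemize}
They form a linear subspace containing $(m,M)$. It is defined over $\mathbb Q$, because the winding numbers are rational. In this subspace, choose a small simplex with rational vertices and with $(m,M)$ in its interior. Clearing denominators, we obtain
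\[
(m,M)=\sum_a\nu_a(m^a,M^a)
\]
with $\nu_a>0$ and with integer vectors $m^a\ge0$ and $M^a>0$ in the subspace. The number of colors does not depend on the size of the simplex.

Fix a block $b$ and put $P^a=Q_b^a/M_b^a$. These rational matrices have row sums $h(r)$ for $r\in R_b$ and column sums $h(s)$. They have the same support and winding numbers as $P_b$, and they tend to $P_b$ as the simplex shrinks.

A \textit{rectangle} is a tuple $\rho=(r,r',s,s')$ with $r\ne r'$, $s\ne s'$, and all four positions in the support of $P_b$. In terms of matrix units, put $D_\rho=e_{rs}+e_{r's'}$ and $D'_\rho=e_{rs'}+e_{r's}$. Among matrices carried by this support, the closed functions span the orthogonal complement of the matrices $D_\rho-D'_\rho$. Hence, calling one of the colors $1$, we can write
\[
P^a-P^1=\sum_\rho t_{a\rho}(D_\rho-D'_\rho)
\]
with rational $t_{a\rho}$ that tend to zero as the simplex shrinks. Exchanging $s$ and $s'$ changes the sign of $D_\rho-D_\rho'$, so we may take $t_{a\rho}\ge0$. We fix the simplex so small that $P^0=P^1-\sum_{a,\rho}t_{a\rho}D'_\rho$ is nonnegative for every block. Then for each color $a$,
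\begin{equation}\label{decomposition}
P^a=P^0+\sum_\rho t_{a\rho}D_\rho+\sum_{a'\ne a}\sum_\rho t_{a'\rho}D'_\rho.
\end{equation}

Let $J=\sum_aM_b^a$. For $1\le j\le J$ let
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(J-j)}.
\]
These are symmetric signed permutation matrices of size $2^J$. They anticommute and have disjoint supports. Give color $a$ to $M_b^a$ of them, let $\Omega_a$ be $\sqrt{\nu_a}$ times the sum of those of color $a$, and let $\Omega=\sum_a\Omega_a$. Then $\Omega_a^2=\nu_aM_b^a1$, and distinct $\Omega_a$ anticommute. So each of the symmetric matrices
\[
\Omega,\qquad \Theta_a=\begin{pmatrix}\Omega_a&\Omega-\Omega_a\\ \Omega-\Omega_a&\Omega_a\end{pmatrix}
\]
has square $M_b1$.

Choose $q$ so divisible that the following numbers of copies are integers for all blocks, and form the direct sum of:
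\begin{itemize}
\item $2^{-J}qP^0(r,s)$ copies of $\Omega$ with rows of type $r$ and columns of type $s$, for each $(r,s)$;
\item $2^{-J}qt_{a\rho}$ copies of $\Theta_a$ with block rows of types $r,r'$ and block columns of types $s,s'$, for each $a$ and each $\rho=(r,r',s,s')$.
\end{itemize}
Taking row and column sums in \eqref{decomposition} shows that there are $qh(r)$ rows of type $r\in R_b$ and $qh(s)$ columns of type $s$. The matrix $\Omega_a$ has $2^JM_b^a$ nonzero entries. So by \eqref{decomposition}, the number of entries of color $a$ and type $(r,s)\in R_b\times S_b$ is $qM_b^aP^a(r,s)=qm^a(r,s)$. We obtain $O_b$ by deleting the rows of type $*$ and then all zero columns.
\end{proof}

\subsection{Gluing the separate solutions}

The next step gives one tensor that satisfies the conditions of all cuts, except that many of its rows are zero.

\begin{lem}\label{partial}
There are disjoint finite sets $V_e$ of labels, one for each edge $e$, an integer $q'\ge1$, and a real function $f$ on $\bigsqcup_{c\in C}V_{e_1}\times V_{e_2}\times V_{e_3}\times V_{e_4}$ with the following properties.
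\begin{enumerate}
\item In the matrix of $f$ for any block $b$, the nonzero rows are orthogonal and have squared norm $M_b$.
\item This matrix has exactly $q'h(r)$ nonzero rows of type $r$, and at most $q'h(s)$ nonzero columns of type $s$.
\item The sum of $f^2$ over the quadruples of type $c$ is $q'm(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
\textit{Step 1: matching the entries.} For a cut $\kappa$, let $O^\kappa$ be the direct sum of the matrices $O_b$ over its blocks. For a position $p$, a \textit{$p$-line} of $O^\kappa$ means a row if $p$ is in the row pair of $\kappa$, and a column otherwise. Fix $N$ larger than the numbers of rows and columns of every $O^\kappa$.

A \textit{$\kappa$-sheet} is a copy of $O^\kappa$ or $-O^\kappa$ together with, for each $p$, an injection from its $p$-lines into $[N]$. A nonzero entry $x$ of a sheet, of type $(e_1,\dots,e_4)$, receives four labels
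\[
\ell_p(x)=(e_p,\text{ the number of the $p$-line through $x$})\in E_p\times[N].
\]
By injectivity,
\begin{equation}\label{lines}
\text{two nonzero entries of one sheet have the same label $\ell_p$ if and only if they lie on the same $p$-line.}
\end{equation}

Choose an integer $\Lambda$ such that, for each $\kappa$, we can take $\Lambda$ sheets in which all choices of sign and injections occur equally often. Among these $\kappa$-sheets, the number of entries with a given type $c$, color $a$, sign and four line numbers is
\[
\Lambda qm^a(c)/(2N^4).
\]
This does not depend on $\kappa$. We may therefore identify the nonzero entries for the different cuts by bijections preserving labels and values. The result is a finite set $X$ of \textit{points}. Each point $x$ has a value and four labels, and for each $\kappa$ it is an entry of exactly one $\kappa$-sheet $B_\kappa(x)$.

\textit{Step 2: separating the sheets.} Rows of different sheets may still carry the same pair of labels, and so may columns. To remove these coincidences we pass to a cover.

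Consider the graph whose vertices are the points and the sheets, with an arc $[x,\kappa]$ joining $x$ to $B_\kappa(x)$. Let $Z$ be the $\mathbb F_2$-vector space with basis the arcs, and define the boundary by $\partial[x,\kappa]=x+B_\kappa(x)$. The new points are the pairs $(x,z)\in X\times Z$, with the value and type of $x$. For a $\kappa$-sheet $B$ and $z\in Z$, the new sheet $(B,z)$ is the copy of $B$ in which each entry $x$ is replaced by $(x,z+[x,\kappa])$. Every new point lies in exactly one new sheet for each cut. Define new labels by
\[
\ell'_p(x,z)=\bigl(\ell_p(x),\ \partial z+x,\ \text{the restriction of $z$ to the arcs $[y,\kappa']$ with $\ell_p(y)\ne\ell_p(x)$}\bigr).
\]

Let $\{p,p'\}$ be one of the two pairs of a cut $\kappa$. We claim that two new points have the same $\ell_p'$ and the same $\ell_{p'}'$ if and only if they lie on the same $p$-line of the same new $\kappa$-sheet.

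Along a $p$-line of $(B,z)$, the first coordinate of $\ell'_p$ is constant by \eqref{lines}. The second is $\partial z+B$. The third is constant because it ignores the arcs $[x,\kappa]$ for $x$ on that line. The same holds for $p'$.

Conversely, suppose that $(x,z)$ and $(x',z')$ have the same two labels. Put
\[
X_0=\{y\in X:\ell_p(y)=\ell_p(x),\ \ell_{p'}(y)=\ell_{p'}(x)\}.
\]
Then $x'\in X_0$, the chain $w=z+z'$ is supported on arcs at points of $X_0$, and $\partial w=x+x'$. Any other cut $\kappa'$ separates $p$ from $p'$. By \eqref{lines}, two points of $X_0$ in one $\kappa'$-sheet would share both a row and a column, so such a sheet contains at most one point of $X_0$. Since no sheet occurs in $\partial w$, no arc $[y,\kappa']$ occurs in $w$. Comparing the coefficients of points in $\partial w=x+x'$ now gives
\[
w=[x,\kappa]+[x',\kappa].
\]
Comparing the coefficients of sheets gives $B_\kappa(x)=B_\kappa(x')$. Since also $z+[x,\kappa]=z'+[x',\kappa]$, the two new points lie in the same new sheet. They lie on the same $p$-line by \eqref{lines}. This proves the claim.

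Let $V_e$ be the set of new labels lying over the edge $e$. By the claim, distinct new points have distinct quadruples of labels. Let $f$ send the quadruple of each new point to its value, and all other quadruples to zero. By the claim again, after deleting zero rows and columns, the matrix of $f$ for the cut $\kappa$ is a direct sum of $\Lambda|Z|$ copies of $\pm O^\kappa$. The three properties follow from Lemma \ref{local}, with $q'=q\Lambda|Z|$.
\end{proof}

\subsection{Completing the solution}

It remains to place copies of $f$ so that every row is filled exactly once and no column is used twice. We use the following form of Wilson's construction \cite{Wi}.

\begin{lem}\label{wilson}
Let $V$ be a finite set and $\lambda\ge2$ an integer. There are a finite commutative ring $F$, an additive surjection $\phi:F\to A$ onto an abelian group of order $\lambda$, and elements $\tau_u\in F$ $(u\in V)$ with invertible pairwise differences, such that the following holds. For every function $\chi$ from the two-element subsets of $V$ to $A$, there is $\alpha\in F^V$ with
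\[
\phi\left(\frac{\alpha_u-\alpha_{u'}}{\tau_u-\tau_{u'}}\right)=\chi(\{u,u'\})\qquad\text{for all }u\ne u'.
\]
\end{lem}
\begin{proof}
By taking direct products we may assume that $\lambda$ is prime. For $u\in V$ and a nonzero vector $(c_{u'})_{u'\ne u}$ over $\mathbb F_\lambda$, the rational function $\sum_{u'\ne u}c_{u'}/(t_u-t_{u'})$ is nonzero. There are finitely many such functions. So there are distinct elements $\tau_u$ of the algebraic closure of $\mathbb F_\lambda$ at which none of them vanishes. Let $F$ be a finite field containing the $\tau_u$, and let $\phi:F\to\mathbb F_\lambda$ be the field trace.

If the linear map $\alpha\mapsto\chi$ were not surjective, there would be coefficients $c_{uu'}=c_{u'u}\in\mathbb F_\lambda$, not all zero, with
\[
\sum_u\phi\left(\alpha_u\sum_{u'\ne u}\frac{c_{uu'}}{\tau_u-\tau_{u'}}\right)=0\qquad\text{for all }\alpha.
\]
Nondegeneracy of the trace form makes each inner sum zero, contrary to the choice of $\tau$.
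\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessity}. For sufficiency, take $f$ from Lemma \ref{partial}. After adding unused labels we may assume $|V_e|=n_0h(e)$ for all $e$, with $n_0\ge2$. Put
\[
V=\bigsqcup_eV_e,\qquad \Sigma=\prod_e\operatorname{Sym}(V_e),\qquad \lambda=|\Sigma|q'/n_0^2.
\]
Then $\lambda$ is an integer and $\lambda\ge2$. The group $\Sigma$ is transitive on the $n_0^2h(r)$ pairs of labels of a given type $r$. Hence each row of each block is nonzero in exactly $\lambda$ of the translates $gf$, $g\in\Sigma$. Likewise, each column is nonzero in at most $\lambda$ of them.

Take $F,\phi,A,\tau$ from Lemma \ref{wilson}. A pair $\{u,u'\}$ of labels is a row or a column for at most one cut. For each such pair choose an injection
\[
\chi_{uu'}:\{g\in\Sigma:\text{this row or column of $gf$ is nonzero}\}\longrightarrow A.
\]
For rows it is a bijection. By Lemma \ref{wilson}, for each $g$ there is $\alpha^g\in F^V$ such that
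\[
\phi\left(\frac{\alpha^g_u-\alpha^g_{u'}}{\tau_u-\tau_{u'}}\right)=\chi_{uu'}(g)
\]
whenever the right-hand side is defined.

We now use the label sets $V_e\times F$, of size $nh(e)$ where $n=n_0|F|$. For each $(g,x,y)\in\Sigma\times F\times\ker\phi$, transport $gf$ along the injection
\[
u\longmapsto(u,\ x+\tau_uy+\alpha^g_u),
\]
and extend it by zero. Let $U$ be the sum of all these copies.

Suppose that a row or column $\{(u,z),(u',z')\}$ is nonzero in the copy $(g,x,y)$. Then
\[
\frac{z-z'}{\tau_u-\tau_{u'}}=y+\frac{\alpha_u^g-\alpha_{u'}^g}{\tau_u-\tau_{u'}}.
\]
Applying $\phi$ determines $\chi_{uu'}(g)$, and hence $g$. The equation then determines $y$, and $z$ determines $x$. For a row, $\chi_{uu'}$ is surjective, so these steps always produce a triple $(g,x,y)$, with $y\in\ker\phi$.

Thus every row is nonzero in exactly one copy, and every column is nonzero in at most one. Rows from the same copy are orthogonal and have squared norm $M_b$ by Lemma \ref{partial}. Rows from different copies have disjoint supports. So $U$ is an $n$-solution. There are $|\Sigma||F|^2/\lambda=n^2/q'$ copies, and therefore $\|U_c\|_2^2=n^2m(c)$.
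\end{proof}

\begin{cor}\label{easy}
A pattern has an $n$-solution for some $n$ in each of the following cases:
\begin{enumerate}
\item it has a mass distribution and all $M_b$ are rational;
\item it has a mass distribution $m$ that is strictly positive on $C$.
\end{enumerate}
In the second case the solution can be chosen with mass $m$.
\end{cor}
\begin{proof}
In the first case the mass distributions form a nonempty rational polytope. It has a rational point, whose winding numbers are rational. In the second case the support of $P_b$ consists of $R_b\times S_b$ and part of the row $*$. Every closed function on such a set has the form $\xi(r,s)=\eta(r)+\eta'(s)$ with $\eta,\eta'$ integer-valued. All row and column sums of $P_b$ are integers, so the winding numbers are integers.
\end{proof}

\section{Applications}\label{Sec_app}
\subsection{Existence of commuting squares}

Let $(T,v)$ be as in the introduction. Its pattern has as edges the positions of the nonzero entries of $G,H,K,L$, and $h$ is the value of the entry. The cells are the quadruples $(i,j,k,l)$ with $G_{ij}H_{jl}K_{ik}L_{kl}\ne0$. There are two cuts:
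\begin{itemize}
\item the first has a block for each $(i,l)$, with rows $(ij,jl)$, columns $(ik,kl)$, and $M=v_iv_l$;
\item the second has a block for each $(j,k)$, with rows $(ij,ik)$, columns $(jl,kl)$, and $M=v_jv_k$.
\end{itemize}
The next lemma is Ocneanu's description of commuting squares; see \cite[Chapter 5]{JS} and \cite{Sch}. We recall the computation to fix the normalization.

\begin{lem}\label{connection}
The pair $(nT,v)$ is realizable if and only if this pattern has an $n$-solution.
\end{lem}
\begin{proof}
Replacing $T$ by $nT$ multiplies both $v_iv_l$ and $v_jv_k$ by $n^2$, so it suffices to treat $n=1$. A square of inclusions with matrices $T$ is given by any choice of $A_{00}$ together with unitaries
\[
u^{il}:\bigoplus_k\mathbb C^{K_{ik}}\otimes\mathbb C^{L_{kl}}\longrightarrow\bigoplus_j\mathbb C^{G_{ij}}\otimes\mathbb C^{H_{jl}}
\]
that identify the two path models of $A_{11}$. Write their entries as $u(\alpha,\beta,\gamma,\delta)$, where $\alpha:i\to j$, $\beta:j\to l$, $\gamma:i\to k$ and $\delta:k\to l$ are edges of the Bratteli diagrams.

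Consider a matrix unit $(\omega\gamma,\omega'\gamma')$ in the $k$-th summand of $A_{01}$, where $\omega,\omega'$ are basis vectors for the summands $i,i'$ of $A_{00}$. Its expectations onto $A_{10}$ and onto $A_{00}$ have, at the matrix unit $(\omega\alpha,\omega'\alpha')$ of the $j$-th summand of $A_{10}$, the coefficients
\[
\sum_{l,\beta,\delta}\frac{v_l}{v_j}\,u(\alpha,\beta,\gamma,\delta)\overline{u(\alpha',\beta,\gamma',\delta)}
\qquad\text{and}\qquad
\begin{cases}v_k/v_i&\text{if }(\alpha,\gamma)=(\alpha',\gamma'),\\0&\text{otherwise,}\end{cases}
\]
respectively. Their other coefficients vanish. Put $U=\sqrt{v_iv_l}\,u$. The square is a commuting square exactly when the displayed coefficients agree, and this is the equation for the second cut. The equation for the first cut is unitarity of $u^{il}$, which is a square matrix because $GH=KL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
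A nonnegative solution of \eqref{LP} vanishes outside the cells. Since $GH=KL$, the column inequalities in \eqref{marginals} for the first cut are forced to be equalities. So the mass distributions of the pattern are exactly those of $(T,v)$. Up to zero rows and columns, the matrices $P_b$ are $P^{il}$ and $P^{jk}$. The theorem now follows from Lemma \ref{connection}, Theorem \ref{main}, Corollary \ref{easy} and Proposition \ref{necessity}.
\end{proof}

We next compare Theorem \ref{A} with the Minkowski criterion \cite[Theorem B]{Lim}.

\begin{prop}\label{minkowski}
If $(T,v)$ has a mass distribution, then for all $i$, all $1\le p<\infty$ and all $a_l\ge0$,
\[
\left(\sum_j\frac{G_{ij}v_j}{v_i}\Bigl(\sum_l\frac{H_{jl}v_l}{v_j}a_l\Bigr)^p\right)^{1/p}
\le\sum_k\frac{K_{ik}v_k}{v_i}\Bigl(\sum_l\frac{L_{kl}v_l}{v_k}a_l^p\Bigr)^{1/p}.
\]
\end{prop}
\begin{proof}
For fixed $i$, the numbers $m(i,j,k,l)/v_i^2$ form a probability distribution. By \eqref{LP}, the variables $j$ and $k$ are independent, with laws $G_{ij}v_j/v_i$ and $K_{ik}v_k/v_i$. The conditional laws of $l$ given $j$ and given $k$ are $H_{jl}v_l/v_j$ and $L_{kl}v_l/v_k$. Let $g(j,k)=\mathbb E[a_l\mid j,k]$. The classical Minkowski inequality and Jensen's inequality give
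\[
\bigl(\mathbb E_j(\mathbb E_kg)^p\bigr)^{1/p}\le\mathbb E_k\bigl(\mathbb E_jg^p\bigr)^{1/p}\le\mathbb E_k\bigl(\mathbb E[a_l^p\mid k]\bigr)^{1/p}.
\]
The outer terms are the two sides of the assertion.
\end{proof}

\begin{ex}\label{hexagon}
Take a single vertex $i$, let $j,k\in\mathbb Z/3$, and let $G=K=(1,1,1)$. There are seven vertices $l$. One, called $\infty$, is joined by a single edge to every $j$ and every $k$. The others are the pairs $(j,k)$ with $k\in\{j,j+1\}$, each joined by a single edge to its own $j$ and its own $k$. For $0<s<1$ put
\[
v_{(j,j)}=1,\qquad v_{(j,j+1)}=s,\qquad v_\infty=2-s.
\]
Then $v_j=v_k=3$ and $v_i=9$. The system \eqref{LP} has exactly one nonnegative solution. It is $m=9v_l$ at the cell through $l=(j,k)$, and
\[
m(i,j,j,\infty)=0,\qquad m(i,j,j+1,\infty)=9(1-s),\qquad m(i,j,j+2,\infty)=9.
\]
In particular, the Minkowski inequalities hold for every $s$. The support of $P^{i\infty}$ contains no rectangle, so every integer-valued function on it is closed. Hence its entry $1/(2-s)$ is a winding number. By Theorem \ref{A}, some $(nT,v)$ is realizable if and only if $s$ is rational.
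\end{ex}

For Corollary \ref{B} we use two standard facts \cite[Chapter 5]{JS}. A commuting square with connected inclusion graphs is nondegenerate if $G^\top K=HL^\top$. In that case, iterating the basic construction horizontally with the Markov trace gives a hyperfinite subfactor of index $\|K\|^2$, provided $\|G\|>1$. By Ocneanu's compactness theorem, its relative commutant is $A_{10}'\cap A_{01}$.

\begin{proof}[Proof of Corollary \ref{B}]
\textit{Existence.} Let $\beta=\|\Gamma\|$, and let $x,y$ be positive unit vectors with $\Gamma y=\beta x$ and $\Gamma^\top x=\beta y$. For an integer $t\ge1$ put
\[
K=H=\Gamma,\qquad G=(\Gamma\Gamma^\top)^t,\qquad L=(\Gamma^\top\Gamma)^t,\qquad v=y.
\]
Then $GH=KL$ and $G^\top K=HL^\top$. Also $v_iv_l=\beta^{2t+1}x_iy_l$ and $v_jv_k=\beta^{2t+1}x_jy_k$. For large $t$ all entries of $G$ and $L$ are positive, so the cells are all pairs of positions $(i,k),(j,l)$ in the support of $\Gamma$.

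On this support consider the probability measure $\pi(i,k)=\Gamma_{ik}x_iy_k/\beta$. Let $P_1,P_2$ be the orthogonal projections of $L^2(\pi)$ onto the spaces $\mathcal H_1,\mathcal H_2$ of functions of the first and of the second coordinate. The self-adjoint operator $D=1-(P_1-P_2)^2$ commutes with both projections. It restricts to $P_1P_2P_1$ on $\mathcal H_1$ and to $P_2P_1P_2$ on $\mathcal H_2$. Let $Q_t$ be $D^t$ on $\mathcal H_1+\mathcal H_2$ and zero on the orthogonal complement. Then $Q_t$ is self-adjoint, and
\begin{equation}\label{Qt}
(Q_tf)(i)=\sum_j\frac{G_{ij}x_j}{\beta^{2t}x_i}f(j)\quad(f\in\mathcal H_1),\qquad
(Q_tf)(k)=\sum_l\frac{L_{kl}y_l}{\beta^{2t}y_k}f(l)\quad(f\in\mathcal H_2).
\end{equation}
Define
\[
m(i,j,k,l)=\beta^{4t+2}\langle 1_{(i,k)},Q_t1_{(j,l)}\rangle_\pi.
\]
By \eqref{Qt}, summing over $l$ gives $\beta^{2t+1}G_{ij}\Gamma_{ik}x_jy_k$, and summing over $j$ gives $\beta^{2t+1}\Gamma_{ik}L_{kl}x_iy_l$. Self-adjointness gives the other two sums. So $m$ satisfies all four conditions in \eqref{LP} with equality.

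Since $\Gamma$ is connected, $\beta^{-2t}G\to xx^\top$ and $\beta^{-2t}L\to yy^\top$. Thus $Q_t$ converges to the projection onto the constants, and the inner product defining $m$ converges to $\pi(i,k)\pi(j,l)>0$. Fix $t$ so large that $m$ is positive on every cell. Corollary \ref{easy} and Lemma \ref{connection} give a connection $u$ for $(nT,v)$ that is nonzero on every cell.

\textit{Irreducibility.} Let $S$ be a finite set of unitaries that contains $1$ and generates the algebra $\bigoplus_{i,k}M_{n\Gamma_{ik}}(\mathbb C)$. For each $g\in S$ add a horizontal edge from every vertex to its own copy. The horizontal matrices become $nG+|S|1$ and $nL+|S|1$. The ratios $v_iv_l/(v_jv_k)$ do not change, and they equal $1$ when $i=j$ and $k=l$.

Extend $u$ as follows. If both horizontal edges are new and belong to the same $g$, use the matrix of $g$ on the vertical edges. All other new entries are zero. For the two cuts this adds the direct summands $g$ and $g^\top$, respectively, so we still have a connection. The resulting commuting square is nondegenerate, its graphs are connected, and its trace is the Markov trace.

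An element of $A_{10}'\cap A_{01}$ is an element $X=\bigoplus X_{ik}$ of $A_{00}'\cap A_{01}$ and an element $Y=\bigoplus Y_{jl}$ of $A_{10}'\cap A_{11}$ such that $u(X\otimes1)=(1\otimes Y)u$. On the new edges this says $gX=Yg$ for all $g\in S$. Hence $X=Y$, and every $X_{ik}$ is a scalar. On the old edges $u$ is nonzero on every cell, so $X_{ik}=X_{jl}$ for any two positions in the support of $\Gamma$. Therefore the subfactor is irreducible.

\textit{Number fields.} Let $\mathbb K\subset\mathbb R$ be a totally real number field. Choose a Pisot number $\theta$ that generates it, that is, an algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$. By a theorem of Estes \cite{Es}, every totally real algebraic integer is an eigenvalue of a symmetric integer matrix. Let $w$ be an eigenvector for $\theta$ with entries in $\mathbb K$. Its images $\sigma(w)$ under the embeddings $\sigma:\mathbb K\to\mathbb R$ are mutually orthogonal, because they belong to distinct eigenvalues.

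Rational orthogonal matrices are dense in the orthogonal group. After applying one, we may assume that $w$ has positive entries. The symmetric matrix
\[
\sum_\sigma\sigma\left(\theta^r\,\frac{ww^\top}{w^\top w}\right)
\]
is rational and has norm $\theta^r$. For large $r$ its entries are positive, and we let $\Gamma$ be a positive integer multiple of it with integer entries. The index obtained above is then a positive integer times $\theta^{2r}$. This number generates $\mathbb K$, since no embedding other than the inclusion fixes it.
\end{proof}

\subsection{A categorification criterion for based rings}

Let $(\mathcal R,d)$ be as in the introduction. We take the four positions to be the faces of the tetrahedron. The elements of $E_p$ are the labellings of the face $p$ with nonzero multiplicity, and $h$ is this multiplicity. The cells are the tetrahedra whose four faces have nonzero multiplicity.

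Each pair $\epsilon,\epsilon'$ of opposite edges gives a cut, which separates the two faces containing $\epsilon$ from the two containing $\epsilon'$. Its blocks are obtained by fixing the other four labels, and their weight is $M_\epsilon=M_{\epsilon'}$. Every block is finite. If $\mathcal R$ is a fusion ring, these data form a pattern with three cuts. The \textit{unitarity relations} in Corollary \ref{C} are the equations $U_bU_b^*=M_b1$ for these cuts.

\begin{proof}[Proof of Corollary \ref{C}]
Give a unitary categorification its spherical structure. In each space of morphisms attached to a face, choose a basis that is orthonormal for the trace inner product. Evaluating the tetrahedral graph on these bases gives a tensor $Z_x$ for each cell $x$.

Fix the four labels adjacent to $\epsilon$. The morphism space of the resulting quadrilateral has two orthonormal tree bases, one for each of the diagonals $\epsilon,\epsilon'$. The change of basis is the matrix with blocks $(d_{x_\epsilon}d_{x_{\epsilon'}})^{1/2}Z_x$, which is therefore unitary. So for
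\[
U_x=\Bigl(\prod_{p<q}d_{x_{pq}}\Bigr)^{1/2}Z_x
\]
every matrix $M_b^{-1/2}U_b$ is unitary. Put $\mu(x)=\|U_x\|_2^2$. The row and column sums give the first condition. The second follows from the proof of Proposition \ref{necessity}, which uses only one block at a time.

Conversely, if $\mathcal R$ is a fusion ring, then $\mu$ is a mass distribution for the above pattern with rational winding numbers, and Theorem \ref{main} applies.
\end{proof}

If we fix $x_{01},x_{12},x_{23}$, then $\mu$ restricts to a mass distribution for the square of endomorphism algebras used in \cite[Corollary C]{Lim}. By Proposition \ref{minkowski}, the first condition of Corollary \ref{C} therefore implies all the inequalities of that corollary. For a fusion ring, a single linear program thus excludes everything that can be excluded by varying the exponent and the test vector there.

\begin{ex}
Let $\mathcal R$ have as basis a group $\Delta$ and one more element $X$, with $gX=Xg=X$ and $X^2=\sum_{g\in\Delta}g+pX$, where $p\ge1$. Write $d=d_X$. Consider the tetrahedron with $x_{02}=g$ and all other labels $X$. The sum over $x_{03}$ has only this term, so its mass is $pd^3$. Summing over $x_{02}$ then gives
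\[
|\Delta|\,pd^3\le p^2d^4.
\]
Since $d^2=|\Delta|+pd$, this is equivalent to $|\Delta|\le2p^2$. In particular, the ring with $|\Delta|=3$ and $p=1$, which is excluded numerically in \cite{Lim}, is excluded by two of the linear equations. Stronger restrictions on this family follow from the pentagon equation \cite{Si}.
\end{ex}

\end{document}
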